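# Threshold, decay law, and suppression of inhomogeneous phase evolution in a two-component Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Ramsey contrast of a harmonically trapped two-component condensate directly from the loss-free, three-dimensional coupled Gross-Pitaevskii equations. In a common trap, one parameter $\Lambda$ controls the inhomogeneous dephasing. The contrast never falls below $1-3\Lambda^2$, while for a miscible mixture it collapses according to a closed-form law as $\Lambda\to\infty$. We then show that the collapse can be prevented by giving the two states trap curvatures fixed by the scattering lengths alone. For a miscible mixture these traps yield an explicit lower bound on the contrast, valid for all times and all atom numbers. For a weakly immiscible mixture they delay the collapse by a factor that grows without bound with atom number.

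## I. Introduction

Interactions limit the time over which a trapped Bose-Einstein condensate (BEC) can accumulate a useful phase. Anderson, Ticknor, Sidorov, and Hall [1] showed, by experiment and simulation, that the Ramsey fringes of a $^{87}$Rb condensate decay mainly because the mean field makes the relative phase position dependent. Egorov *et al.* [2] later observed periodic revivals and, with a synchronized spin echo, recovered a contrast of 0.75 after 1.5 s. Analytical descriptions have used local phase shifts with frozen densities [3,4], or a weakly populated second component [5].

Several remedies are known. The components breathe together for a special population ratio, but this ratio exists only if $a_{12}$ lies outside the interval between $a_{11}$ and $a_{22}$ [6], which excludes the states of Ref. [1]. State-dependent transverse confinement can tune the mean-field shift in a single-mode waveguide [7]. Potential curvature has been balanced against the mean field in thermal clouds [8] and in an approximate treatment of a guided interferometer [9]. We borrow this last idea. In a condensate the balance is imperfect, since it fails at the surface of the cloud, and the energy needed to twist the relative phase vanishes as the cloud grows. To our knowledge, it has not been shown that any such remedy preserves the contrast for arbitrarily long times and arbitrarily large condensates. We prove this here.

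Section II sets out the model and the estimates used throughout. In Sec. III we locate the threshold for the dephasing of Ref. [1] and derive its decay law. Section IV contains the main result, a bound independent of time and atom number. Section V treats weakly immiscible mixtures.

## II. Model of the two-component BEC

We start with $N$ atoms in state $|1\rangle$ and a trap $V=\sum_j m\omega_j^2x_j^2/2$. We write $\omega=\min_j\omega_j$ and $A=\sum_j\omega_j^2/\omega^2\ge3$, and use units $\hbar=2m=1$. Let $G_{ij}=4\pi\hbar^2Na_{ij}/m$ and $G=G_{11}$. The normalized ground state $\eta>0$ obeys

$$
\hat h\eta=0,\qquad \hat h=-\nabla^2+W,\qquad W=V+G\eta^2-\mu . \tag{1}
$$

After an instantaneous $\pi/2$ pulse, the states evolve in traps $V_i$ proportional to $V$, according to the coupled Gross-Pitaevskii equations (CGPE)

$$
i\partial_t\psi_i=\Big(-\nabla^2+V_i+\tfrac12\sum_jG_{ij}|\psi_j|^2\Big)\psi_i,\qquad \psi_i(0)=\eta . \tag{2}
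$$

These repulsive equations have unique global solutions, which conserve the energy and both norms and remain even in $\mathbf x$. A second pulse at time $T$ measures $I(T)=\int\psi_1^*\psi_2$. The contrast is $\mathcal C=|I|$, and its loss is $\ell=1-\mathcal C$.

Define

$$
\kappa_i=1-\epsilon_i=\frac{a_{i1}+a_{i2}}{2a_{11}},\qquad
\delta=\frac{a_{11}-a_{22}}{2a_{11}},\qquad
\gamma=\frac{a_{11}a_{22}-a_{12}^2}{a_{11}(a_{11}+a_{22}+2a_{12})}, \tag{3}
$$

and $\epsilon=(\epsilon_1+\epsilon_2)/2$. The mixture is miscible when $\gamma>0$. For a real number $x$, we write $x_\pm=\max(\pm x,0)$.

Throughout we assume $a_{22}\le a_{12}\le a_{11}$ and $0<\delta\le1/20$. Then

$$
0\le\epsilon_1\le\delta,\qquad \epsilon_2=\epsilon_1+\delta,\qquad
\gamma=\epsilon-\delta-\frac{\delta^2}{4(1-\epsilon)},\qquad -0.52\,\delta\le\gamma\le\frac\epsilon3 .
$$

The scattering lengths used in Ref. [1] give $\delta=0.0269$ and $\gamma=1.3\times10^{-5}$. The later measurements of Ref. [5] give $\delta=0.0247$ and $\gamma=-5.8\times10^{-4}$.

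**Stiffness of the condensate.** Let $U=G\max\eta^2$. Evaluating Eq. (1) at the maximum of $\eta$ shows that $U\le\mu$. Put

$$
\Delta_j=\sqrt{U^2+\omega_j^2}-U,\qquad \Delta=\min_j\Delta_j .
$$

We claim that the Hessian $M$ of $w=-\ln\eta$ satisfies

$$
M\ge D\equiv\tfrac12\,\mathrm{diag}(\Delta_j). \tag{4}
$$

The ground state in a convex trap is log-concave [10, Proposition 2.2], so $M\ge0$. Set $\hat L=-\nabla^2+2\nabla w\cdot\nabla$. Differentiating $|\nabla w|^2-\nabla^2w=W$ twice along a vector $\mathbf e$ gives

$$
\hat LM_{ee}+2|M\mathbf e|^2+2G\eta^2M_{ee}=V_{ee}+4G\eta^2w_e^2 . \tag{5}
$$

For $\vartheta>0$, minimize $M_{ee}+\vartheta|\mathbf x|^2$ over $\mathbf x$ and over $\mathbf e$ with $\mathbf e\cdot D\mathbf e=1$. At the minimum, $M\mathbf e=\theta D\mathbf e$ with $\theta\ge0$, and $\hat LM_{ee}\le6\vartheta-4\vartheta\,\mathbf x\cdot\nabla w\le6\vartheta$. The Hessian of $V$ equals $2D^2+2UD$, so Eq. (5) implies

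$$
2(1-\theta^2)|D\mathbf e|^2+2U(1-\theta)\le6\vartheta .
$$

Hence $\theta\ge1-3\vartheta/U$, and letting $\vartheta\to0$ proves Eq. (4).

The Brascamp-Lieb inequality [11] states that a probability density $e^{-2w}$ with $2M\ge\Delta$ satisfies $\mathrm{Var}(u)\le\langle|\nabla u|^2\rangle/\Delta$. Since $\langle\eta u,\hat h\eta u\rangle=\int\eta^2|\nabla u|^2$, the gap of $\hat h$ is at least $\Delta$. Its large-$N$ scale $\omega^2/\mu$ was identified in Ref. [12].

On even functions the bound doubles, by an argument of Ref. [13]. If $\hat Lu=Eu$ with $u$ even and nonconstant, then $(\hat L+2M)\nabla u=E\nabla u$. The components of $\nabla u$ have zero mean, so $E\ge2\Delta$.

Let $H_i=\langle\psi_i,\hat h\psi_i\rangle$ and $\alpha_i=1-|\langle\eta,\psi_i\rangle|^2$, and let $H$ and $\alpha$ be their averages over $i$. Projection onto $\eta$ gives $\mathcal C\ge\sqrt{(1-\alpha_1)(1-\alpha_2)}-\sqrt{\alpha_1\alpha_2}$, which implies $\ell\le2\alpha$. Thus

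$$
H\ge2\Delta\alpha\ge\Delta\ell . \tag{6}
$$

**Kinetic energy.** Let $k=\int|\nabla\eta|^2$. Integrate Eq. (5) against $\eta^2$ and use $\int\eta^4M_{jj}=4\int\eta^4w_j^2$. This gives $\int\eta^2M_{jj}^2\le\omega_j^2/4$. As $2k=\sum_j\int\eta^2M_{jj}$, we have $k\le\sum_j\omega_j/4$.

For large $N$ we need a nonasymptotic version of the logarithmic law of Ref. [14]. Let $\mu_0$ and $R_j$ be the Thomas-Fermi chemical potential and radii. Put $y_j=x_j/R_j$, $q=1-y^2$, and $n_0=\mu_0q_+/G$, and define

$$
e_0=\sum_jR_j^{-2}=\frac{A\omega^2}{4\mu_0},\qquad
b=\Big(\frac{10e_0}{3\mu_0}\Big)^{1/3},\qquad
\lambda=\ln\frac3b+2b .
$$

The one-component energy of a real function $\varphi$ with $\int\varphi^2=\mathcal N$ is

$$
E[\varphi]=\tfrac57\mu_0+\mu_0(\mathcal N-1)+\int|\nabla\varphi|^2+\Pi[\varphi],
$$

$$
\Pi[\varphi]=\int\Big[\mu_0q_-\varphi^2+\tfrac G2(\varphi^2-n_0)^2\Big].
$$

With $\Pi=\Pi[\eta]$, we claim that

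$$
\mu=\mu_0+\frac{3k+7\Pi}5,\qquad k+\Pi\le\tfrac54e_0\lambda\quad(b\le1). \tag{7}
$$

The first relation is the virial theorem, $5\mu=7E[\eta]-4k$. For the second, $\hat h\ge0$ and convexity of the interaction give $E[\varphi]\ge E[\eta]+\mu(\mathcal N-1)$. This also shows that $\mu$ increases with $N$. Since $\mu\ge\mu_0$, any trial function with $\mathcal N\ge1$ satisfies $k+\Pi\le\int|\nabla\varphi|^2+\Pi[\varphi]$.

Choose $\sqrt{G/\mu_0}\,\varphi$ equal to $\sqrt q$ for $q\ge b$, to $(q+b)/(2\sqrt b)$ for $|q|\le b$, and to zero elsewhere. Then $\varphi^2\ge n_0$. Integration over ellipsoidal shells gives

$$
\int|\nabla\varphi|^2=\frac{5e_0}4\int_{-b}^1\frac{(1-q)^{3/2}\,dq}{\max(q,b)}
\le\frac{5e_0}4\Big(\ln\frac4b-\frac23+\frac{11b}6\Big),
$$

$$
\Pi[\varphi]\le\frac{\mu_0b^3}8\sqrt{1+b}\le\frac{5e_0}4\Big(\frac13+\frac b6\Big).
$$

Adding these proves Eq. (7).

**Energy balance.** Define

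$$
\rho_i=|\psi_i|^2-\eta^2,\qquad \rho=\frac{\rho_1+\rho_2}2,\qquad s=\frac{\rho_1-\rho_2}2,\qquad
\tilde\rho=\rho+\frac{\delta s}{2(1-\epsilon)} .
$$

Expanding the conserved energy about $\eta$, in the manner of Ref. [15], gives the exact identity

$$
H+Q=-\tfrac12\sum_i\int P_i\rho_i, \tag{8}
$$

$$
P_i=V_i-V-\epsilon_iG\eta^2,\qquad Q=\tfrac G2\int\big[(1-\epsilon)\tilde\rho^2+\gamma s^2\big].
$$

The difference between the two total potentials in Eq. (2) is

$$
\Phi=P_2-P_1-G(\delta\tilde\rho+2\gamma s). \tag{9}
$$

To control $Q$ for either sign of $\gamma$, let $\psi^{\pm}=(\psi_1\pm e^{-i\arg I}\psi_2)/2$ and $v=\mathrm{Im}(e^{-i\arg I}\psi_1^*\psi_2)$. Then $\int|\psi^-|^2=\ell/2$, and

$$
s^2+v^2=4|\psi^-|^2\big(\eta^2+\rho-|\psi^-|^2\big)\le4\eta^2|\psi^-|^2+\rho^2 .
$$

Using $\rho^2\le2\tilde\rho^2+0.0015s^2$ and writing $X=G\int\tilde\rho^2$, we obtain

$$
G\int(s^2+v^2)\le2.01(U\ell+X), \tag{10}
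$$

$$
Q\ge0.43X+\tfrac12\gamma_+G\int s^2-1.01\gamma_-U\ell . \tag{11}
$$

## III. Threshold and decay law of the Ramsey signal

We first take the common trap of Ref. [1].

**Result 1.** *If $V_1=V_2=V$, then for every $N$ and every $T$,*

$$
\mathcal C(T)\ge1-3\Lambda^2,\qquad \Lambda=\frac{\delta U}{\Delta}. \tag{12}
$$

We have $\int\rho_i=0$ and $\int|\rho_i|\le2\sqrt{\alpha_i}$, so $G\int\eta^2\rho_i\le U\sqrt{\alpha_i}$. The right side of Eq. (8) is therefore at most $\sqrt{5/2}\,\delta U\sqrt\alpha$. Equations (6) and (11) give $(2-1.06\Lambda)\sqrt\alpha\le1.59\Lambda$. For $\Lambda\le0.58$ this yields $\ell\le2\alpha\le3\Lambda^2$. For larger $\Lambda$, Eq. (12) is trivial.

To describe the collapse, we allow more general traps $V_i=(\kappa_i+\sigma_i)V$. Put $\sigma=\sigma_2-\sigma_1$ and $S=\max(\delta,|\sigma_1|,|\sigma_2|)$, and assume $S\le1/10$. The common trap has $\sigma_i=\epsilon_i$ and $\sigma=\delta$.

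**Result 2.** *Consider a limit in which all $\omega_j/\mu_0\to0$ and $\gamma_-/S\to0$. Suppose that $d$ axes are soft, $\Delta_j/(S\mu_0)\to0$, and that the others are stiff, $\Delta_j/(S\mu_0)\to\infty$. Then, uniformly for bounded $S\mu_0T$,*

$$
I(T)=e^{i(\delta-\sigma)\mu_0T}\,{}_1F_1\Big(\frac{7-d}2;\frac72;\frac{4i\sigma\mu_0T}{7-d}\Big)+o(1). \tag{13}
$$

Overlap integrals of this kind arise when the densities are assumed frozen [4]. Here we derive both the freezing along soft axes and the locking of the phase along stiff ones.

We begin with rough bounds. By Eq. (7), $\mu-\mu_0=o(\mu_0)$ and $\int|\eta^2-n_0|\to0$. Moreover, $r=G(\eta^2-n_0)$ obeys $\int r^2=o(G\mu_0)$. In this notation,

$$
P_i=(\sigma_i-\epsilon_i)\mu_0(1+q_-)-\sigma_i\mu_0q_+-\epsilon_ir . \tag{14}
$$

Every term of the total energy is positive, so $\int V|\psi_i|^2$ and $G\int|\psi_i|^4$ remain $O(\mu_0)$. It follows that $\int|r||\psi_i|^2=o(\mu_0)$, and Eqs. (8) and (11) give $H=O(S\mu_0)$. Since $W=\mu_0q_-+r+\mu_0-\mu$,

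$$
\mu_0\int q_-|\psi_i|^2\le H_i+o(\mu_0). \tag{15}
$$

Next, let $f$ be a bounded Lipschitz function of the scaled soft coordinates $\mathbf y_\parallel$, and write $\psi_i=\eta u_i$. The kinetic contribution to $\frac d{dt}\int f\psi_i^*\psi_j$ has magnitude

$$
\Big|\int\eta^2\nabla f\cdot(u_i^*\nabla u_j-u_j\nabla u_i^*)\Big|
\le\sup|\nabla f|\big(\sqrt{H_i}+\sqrt{H_j}\big)=o(S\mu_0), \tag{16}
$$

because $R_j^{-2}=O(\Delta_j)$.

Along the stiff axes, we apply the Brascamp-Lieb inequality and Eq. (4) to each slice of fixed $\mathbf y_\parallel$. Replacing $u_i$ by its $\eta^2$-weighted slice average then changes $\psi_i$ by $o(1)$ in norm. After this replacement, $q_+$ may also be replaced by its slice average. That average converges in measure to its Thomas-Fermi value,

$$
\bar q=\frac4{7-d}(1-y_\parallel^2)_+ ,
$$

and both vanish for $y_\parallel\ge1$. The bounds on $\int V|\psi_i|^2$ and $G\int|\psi_i|^4$ prevent the scaled densities from escaping or concentrating. Hence

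$$
\int f\,(q_+-\bar q)\,\psi_i^*\psi_j=o(1). \tag{17}
$$

We can now improve the energy bound. For bounded $S\mu_0t$, Eq. (16) with $i=j$ gives $\int\bar q\rho_i=o(1)$, so $\int q_+\rho_i=o(1)$ by Eq. (17). By Eqs. (14) and (15), the right side of Eq. (8) is at most $0.2H+o(S\mu_0)$. Therefore

$$
H+X+\gamma_+G\int s^2=o(S\mu_0). \tag{18}
$$

Finally, take $\bar\Phi=(\sigma-\delta)\mu_0-\sigma\mu_0\bar q$ and $f=e^{-i(T-t)\bar\Phi}$. Apart from the term (16), the derivative of $\int f\psi_1^*\psi_2$ is $-i\int f(\Phi-\bar\Phi)\psi_1^*\psi_2$. Insert Eqs. (9) and (14). The terms containing $q_+-\bar q$, $q_-$, and $r$ are $o(S\mu_0)$ by the estimates above. Those containing $\tilde\rho$ and $s$ are $o(S\mu_0)$ by the Cauchy-Schwarz inequality, Eq. (18), and $\gamma_-/S\to0$. Integration over time gives

$$
I(T)=\int n_0e^{-iT\bar\Phi}+o(1).
$$

Under $n_0$, the variable $1-y_\parallel^2$ has a beta distribution with parameters $(7-d)/2$ and $d/2$. Its characteristic function yields Eq. (13).

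For $d\ge1$ and $\sigma\ne0$, the modulus of the limiting function decays as $T^{-d/2}$. In a common trap of fixed shape, $\Lambda\to\infty$ makes every axis soft. For miscible mixtures, Results 1 and 2 thus show that $\inf_T\mathcal C$ tends to one as $\Lambda\to0$ and to zero as $\Lambda\to\infty$. Since $\Lambda\simeq2\delta(\mu_0/\omega)^2$, the threshold atom number scales as $\delta^{-5/4}$. The same exponent appears in Ref. [5] as a validity condition for an oscillator model.

The experiment of Ref. [1] has $\mu_0/2\pi=870$ Hz and $\Lambda\approx285$. With $d=1$, Eq. (13) gives a nonexponential envelope and a fringe frequency that moves from 13.4 Hz to 15.6 Hz. Adding the 1 Hz detuning, this is consistent with the chirped signal near 16 Hz reported there. The comparison is only indicative, since the radial axes have $\delta\mu_0/\Delta_j\approx4$ and are not in the stiff limit.

## IV. Ramsey interferometry in matched traps

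Result 2 shows which traps can avoid the collapse. For fixed miscible scattering lengths and any fixed $\sigma\ne0$ in the allowed range, $\inf_T\mathcal C\to0$ as $N\to\infty$. The curvature difference must therefore satisfy $V_2-V_1=-\delta V$. We choose

$$
V_i=\kappa_iV=\frac{a_{i1}+a_{i2}}{2a_{11}}\,V, \tag{19}
$$

switched on at the first pulse and then held constant. For the scattering lengths of Ref. [1], the trap frequencies of the two states are lowered by 0.7% and 2.0%. Potentials that distinguish these states have been produced with microwave near fields [16]. The choice does not depend on $N$. It also involves no echo, so a static detuning accumulates its full Ramsey phase.

**Result 3.** *In the traps (19), if $\gamma>0$, then for every $N$ and every $T$,*

$$
\boxed{\;\mathcal C(T)\ge1-\frac{5A\epsilon}{8\kappa_2}\Big(4+\frac13\ln\frac\epsilon\gamma\Big).\;} \tag{20}
$$

*For any $\gamma$, provided the denominator is positive, one also has for every $T$*

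$$
\mathcal C(T)\ge1-\frac{\epsilon k}{\kappa_2\Delta-1.01\gamma_-U}. \tag{21}
$$

In these traps $P_i=-\epsilon_i(W+\mu)$. With $K_i=\int|\nabla\psi_i|^2$, we have $\int W\rho_i=H_i-K_i+k$, and Eq. (8) becomes

$$
\tfrac12\sum_i(\kappa_iH_i+\epsilon_iK_i)+Q=\epsilon k . \tag{22}
$$

The energy available for dephasing is now a small fraction of the kinetic energy, whereas in a common trap it is a comparable fraction of the interaction energy. Dropping $K_i$ and using Eqs. (6) and (11) proves Eq. (21).

The ratio $k/\Delta$ still grows as $\ln N$. To remove this growth, we show that a miscible mixture cannot release most of its kinetic energy. Suppose first that $b\le B\le1$, where

$$
B=b\,(18\epsilon/\gamma)^{1/3}.
$$

For a real vector field $\mathbf Y$, expanding $\int|\nabla\psi_i+\mathbf Y\psi_i|^2\ge0$ gives

$$
K_i\ge\int Z|\psi_i|^2,\qquad Z=\nabla\cdot\mathbf Y-|\mathbf Y|^2 .
$$

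Choose $\mathbf Y=-g(q)\nabla q$, with $g=1/(2q)$ for $q\ge B$, $g=q/(2B^2)$ for $0\le q\le B$, and $g=0$ for $q<0$. Integration by parts gives

$$
\int Zn_0=\frac{\mu_0}G\int|\nabla q|^2(g-qg^2)\ge\frac{5e_0}4\Big(\ln\frac4B-\frac83\Big). \tag{23}
$$

Here we dropped the nonnegative contribution of $q<B$.

We have $\nabla^2q=-2e_0$ and $|\nabla q|^2\le4e_0(1-q)$. Thus $|Z|\le e_0/q^2$ for $q\ge B$, and $|Z|\le3e_0/B^2$ for $0\le q\le B$. An interior shell has volume at most $15G\,dq/(4\mu_0)$, so

$$
\zeta^2\equiv\frac1G\int Z^2\le\frac{35e_0^2}{\mu_0B^3}=\frac{7e_0\gamma}{12\epsilon}. \tag{24}
$$

The definitions of $\Pi$ and $Q$ give $G\int(\eta^2-n_0)^2\le2\Pi$ and $G\int\rho_i^2\le2.2\,Q/\gamma$. Consequently,

$$
K_i\ge\int Zn_0-\zeta\sqrt{2\Pi}-\zeta\sqrt{2.2\,Q/\gamma}.
$$

Combine this with Eqs. (7) and (23), and use $\zeta\sqrt{2\Pi}-\Pi\le\zeta^2/2$. We find

$$
k-K_i\le\frac{5e_0}4\Big(\ln\frac Bb+2.38+2b\Big)+\frac{\zeta^2}2+\zeta\sqrt{2.2\,Q/\gamma}.
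$$

Insert this into Eq. (22). The terms containing $Q$ obey

$$
\epsilon\zeta\sqrt{2.2\,Q/\gamma}-Q\le0.55\,\epsilon^2\zeta^2/\gamma .
$$

Equations (6) and (24), with $\epsilon/\gamma\ge3$, then give the second alternative in

$$
\ell\le\frac{5\epsilon e_0}{4\kappa_2\Delta}\min(\lambda,\;L+2b),\qquad L=3.7+\frac13\ln\frac\epsilon\gamma>4.06 . \tag{25}
$$

The first alternative follows from Eqs. (7) and (21). If $B>1$, then $\lambda<L+2b$, so Eq. (25) holds for all $b\le1$.

It remains to bound the prefactor. Write $e_0/\Delta=A\chi/2$. By $U\le\mu$ and Eq. (7),

$$
\chi\le\frac{\sqrt{\mu^2+\omega^2}+\mu}{2\mu_0}\le1+b^3(0.525\lambda+0.1).
$$

Three ranges cover all atom numbers.

- For $b\le0.1$, we have $(\chi-1)\lambda<0.01$, so $\chi\min(\lambda,L+2b)<L+0.3$.
- For $0.1\le b\le0.5$, we have $\chi\lambda\le1.2\times3.61<L+0.3$.
- For $b>0.5$, $\mu$ is below its value at $b=0.5$, where $\mu_0=\omega\sqrt{20A/3}$. Hence $1/\Delta\le2.4\sqrt{20A/3}/\omega$. With $k\le\sqrt{3A}\,\omega/4$, this gives $k/\Delta<2.7A<5A(L+0.3)/8$, and we apply Eq. (21).

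This completes the proof of Eq. (20).

As an example, take a spherical trap and the scattering lengths of Ref. [1]. Equation (20) gives $\mathcal C>0.65$ at all times and for all $N$. In a common trap, the minimum contrast of the same mixture tends to zero as $N$ grows. At $\mu_0=100\,\omega$, where $\Lambda\approx540$, Eqs. (7) and (21) improve the guarantee to $\mathcal C>0.78$.

## V. Weakly immiscible mixtures

The more recent $^{87}$Rb scattering lengths [5] have $\gamma<0$, and Eq. (21) then ceases to apply at large $N$. A finite-time bound remains available for every trap shape.

**Result 4.** *In the traps (19), if $|\gamma|\le\delta/10$, then for every $N$,*

$$
\mathcal C(T)\ge1-1.34\,\epsilon k\,\frac{e^{\Gamma T}-1}\Gamma,\qquad
\Gamma=(3.4|\gamma|+1.01\delta^2)\,U . \tag{26}
$$

Where $I\ne0$, Eq. (2) gives $\dot{\mathcal C}=\int v\Phi$, with $\int v=0$. Equation (9) therefore implies

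$$
|\dot\ell|\le\delta\,|\langle\psi_1,W\psi_2\rangle|+G\int|v(\delta\tilde\rho+2\gamma s)| .
$$

The hypothesis ensures $\epsilon_1\ge0.4\delta$ and $\epsilon_2\ge1.4\delta$. Since $W=\hat h+\nabla^2$, Eq. (22) bounds the first term by

$$
\delta\big(\sqrt{H_1H_2}+\sqrt{K_1K_2}\big)\le1.34(\epsilon k-Q).
$$

By Eq. (10), the second term is at most

$$
\tfrac12X+2.01\big(\tfrac12\delta^2+|\gamma|\big)(U\ell+X).
$$

After Eq. (11) is inserted, the total coefficient of $X$ is negative. Hence $\dot\ell\le1.34\epsilon k+\Gamma\ell$ almost everywhere, and integration gives Eq. (26).

For a fixed trap and fixed scattering lengths, $k/U\to0$ as $N\to\infty$. The contrast then tends to one up to times $(2\Gamma)^{-1}\ln(U/k)$, which exceed the dephasing scale $1/(\delta U)$ by an unbounded factor.

For example, take the trap of Ref. [1], the scattering lengths of Ref. [5], and $N=10^7$. Equation (7) gives $k/2\pi<4.8$ Hz. At $\delta\mu_0T=20$, Eq. (26) guarantees $\mathcal C>0.9$, whereas the common-trap limiting law with $d=3$ gives less than 0.05.

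## VI. Conclusion

We have determined when the inhomogeneous phase evolution of Ref. [1] destroys the Ramsey contrast, derived the law by which it does so, and shown how to prevent it. In matched harmonic traps, the contrast loss of a miscible mixture is bounded independently of time and atom number. Among the traps considered, no other curvature difference avoids collapse at large $N$. None of the proofs linearizes the CGPE or assumes a single spatial mode.

The results concern mean-field dynamics without atom loss. Inelastic collisions, phase diffusion, and fluctuations of the mean collisional shift remain separate limits on an experiment. Our constants are also conservative: the all-time bounds are uninformative for the elongated condensate of Ref. [1], which has $A\approx134$. With the scattering lengths of Ref. [5], large condensates are covered only by the finite-time bound. Including state-dependent loss in the balance (22) is a natural next step.
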